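# Exact Rate of Runaway Domain Growth in a Driven Lattice Gas

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the growth law of a faceted vacancy domain in the driven lattice gas of Wickham and Sethna, starting from the hopping rates. Those authors observed exponential growth in simulations. They explained it by supposing that a domain keeps its shape, which gives a rate proportional to the vacancy concentration $c$, with an unknown coefficient. We prove that, in the limit of low temperature and low concentration, a large domain sweeping through a cloud of isolated vacancies has area $n\sim e^{\Gamma t}$ with

$$\Gamma=5c+\sqrt{25c^2+4c\,e^{-\Delta}} .$$

Here $2\Delta kT$ is the potential drop per lattice spacing, and time is measured in the waiting time of a triply coordinated atom. The ratio of width to height tends to $\Gamma/c$, which is never less than ten. For $c\ll e^{-\Delta}$ the growth rate is proportional to $\sqrt c$, and so exceeds the fixed-shape estimate by an arbitrarily large factor.

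## I. Introduction

A quenched lattice gas coarsens slowly, with a domain size that grows as $t^{1/3}$ [1]. A uniform driving force [2] can change this law; in one dimension it raises the exponent to $1/2$ [3]. Wickham and Sethna [4] found a much larger effect in two dimensions, using dynamics in which an atom hops more slowly when it has more neighbors. At high filling, faceted vacancy domains move at a speed proportional to their width $w$ and absorb the vacancies in their path. The area then obeys $dn/dt\propto cw^2$, which gives exponential growth if width and height scale together. They also noticed that domains widen, and they identified two causes: sideways mergers and the loss of side columns. They did not compute the shape or the rate.

Later work has treated the ingredients separately. Single driven islands and voids have been studied with continuum models [5] and kinetic Monte Carlo simulation [6]. Theories of differential sedimentation describe the growth of falling clusters, with the fall speed as an input [7]. Rigorous low-temperature results describe droplets in lattice gases without a drive [8]. To our knowledge, the growth law of Ref. [4] has not been derived from the microscopic dynamics. How fast does a runaway domain grow, and what shape does it choose?

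We answer both questions exactly in a low-temperature, dilute limit. Put $\epsilon=e^{-4J}$ and $\delta=e^{-\Delta}$. In the model of Ref. [4], an atom on the square lattice with $q$ occupied neighbors hops to each vacant neighbor at rate

$$\epsilon^{q-3}\ \text{(up)},\qquad \epsilon^{q-3}\delta\ \text{(sideways)},\qquad \epsilon^{q-3}\delta^2\ \text{(down)}. \tag{1}$$

We let the temperature $T$ go to zero at fixed physical field and coupling. Thus $\delta\to0$ and $\epsilon=\delta^r$, with $r=4J/\Delta$ fixed. We require $r>2$; many runs in Ref. [4] had $r=6$. At the same time $c\to0$, with $\delta/c\to\kappa\in[0,\infty)$.

The lattice is an infinite vertical cylinder of circumference $L$. Initially a rectangle of width $w_0$ and height $h_0$ is vacant. Each other site within $\Lambda/c$ rows of it is vacant independently with probability $c$, and all remaining sites are occupied.

The domain spends almost all its time in *rest states*. A rest state is a $w\times h$ rectangle, the *frame*, which is vacant except for $m<w$ atoms in its top row. Of these, $\alpha$ are packed against the left wall and $\beta=m-\alpha$ against the right. The area is $n=wh-m$. We write $w(t)$ and $n(t)$ for the values in the most recent rest state. In the time $s=ct$, we compare $(w^2,n)$ with the solution of

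$$\frac{d\bar X}{ds}=10\bar X+4\kappa\bar n,\qquad \frac{d\bar n}{ds}=\bar X,\qquad \bar X(0)=w_0^2,\quad \bar n(0)=w_0h_0. \tag{2}$$

**Theorem.** *Fix $r>2$, $\kappa\ge0$ and $A\ge1$. There are constants $C$ and $w_*$ with the following property. Let $w_0\ge w_*$ and $A^{-1}\le w_0/h_0\le A$. Given any $s_0$, take $L$ and $\Lambda$ large enough. Then the probability that*

$$\left|\frac{w^2}{\bar X}-1\right|+\left|\frac{n}{\bar n}-1\right|\le Cw_0^{-1/4}\qquad\text{for all }0\le s\le s_0 \tag{3}$$

*has lower limit at least $1-Cw_0^{-1/2}$ as $T\to0$.*

The constants do not depend on $s_0$, so the law holds over arbitrarily many doublings. The growing solution of Eq. (2) has rate and aspect ratio both equal to

$$\gamma=5+\sqrt{25+4\kappa}, \tag{4}$$

and $\Gamma=\gamma c$ is the rate given in the abstract.

Section II treats an isolated domain, and Section III its collisions with vacancies. Section IV shows that a large domain keeps nearly every vacancy it strikes. Section V completes the proof. The ordering of moves by rate and the use of Gibbs weights come from the metastability literature [8], and the dilute limit is of the kind used for the Lorentz gas [9]. Below, $C$ denotes constants depending only on $r$, $\kappa$ and $A$.

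## II. Drift and widening of a single domain

A domain moves when an atom leaves its floor and the rest of that row follows. It widens when an atom leaves a wall and the rest of that column follows. We now find the rates of both processes. Through Section IV we assume that $w$ is large and $h\ge20\sqrt w$. Estimates in $\delta$ are made at fixed $w$ and $h$.

*Ordering of hops.* Call an atom with $q\le1$ *loose*. A *transfer* begins when an atom hops and ends when that atom again has $q\ge2$. Any atom with $q\le2$ can hop either up or sideways. By Eq. (1), the relevant kinds of hop are ordered as

$$\text{loose up}\ \gg\ \text{loose sideways}\ \gg\ (q=2)\text{ up}\ \gg\ (q=2)\text{ sideways}\ \gg\ (q=3)\text{ up}.$$

A hop is *regular* if it is of the fastest kind available. A hop that is slower only because of its direction has probability $O(\delta)$, and a transfer containing one is *exceptional*. As long as some atom has $q\le2$, all other hops have probability $O(\epsilon/\delta)=o(\delta)$.

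*Shapes.* Call a domain *convex* if the vacancies in each row form an interval and these intervals are nested. They widen from the top down to a band of rows of full width, and narrow below it. The atoms below the band form the floor. Those above it form the ceiling, which hangs in a left pile and a right pile. Number the ceiling rows from the top of the frame, and let $a_j$ be the length of the left pile in row $j$.

A convex domain has no loose atoms. Its atoms with $q=2$ are the exposed corners, and removing one preserves convexity. If the band has at least two rows, a loose atom can stick in two ways. It can fill a corner, which preserves convexity, or it can lodge in a vertical channel of width one. An atom lodged in the ceiling with a vacancy above it is a *plug*. A plug rises like any atom with $q=2$, unless another atom *covers* it by sticking directly underneath.

In a regular transfer, a floor atom rises in its own column $y$. If $a_{j+1}<y\le a_j$, it lands on the left pile and performs a symmetric walk along the underside of row $j$. It either sticks in column $a_{j+1}+1$, or reaches column $a_j+1$ and rises there. An atom that lands in the gap between the piles walks to one end of the gap. In every case the final column $Y$ satisfies

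$$\mathbb E\,Y=y. \tag{5}$$

*The piles stay clear of the floor.* Suppose that at most three floor rows are removed, so that the frame holds at most $4w$ atoms. Suppose also that at most one transfer is exceptional. Once a pile is $\sqrt w$ rows deep, its lowest row has at most $4\sqrt w$ atoms.

Regular transfers never lower an atom. They can therefore deepen this pile only by bringing a floor atom from one of the $4\sqrt w$ columns nearest the wall. Each column supplies at most three. The depth stays below $13\sqrt w+3$, and the band survives.

*Flattening.* Over a flat floor, the regular transfers start with a sideways hop of a ceiling corner. None enters the bottom row of the domain, so here one vacant row suffices as the band. Any plug rises before the next sideways hop and cannot be covered.

The end atom of the lowest ceiling row can always walk to the end of its terrace and rise, unless it is already in the highest incomplete row. Since no atom descends, the regular dynamics reaches a rest state with the same floor, width and area.

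*Waiting.* Start in a rest state, and wait until an atom outside the frame hops into it. Such atoms have $q\ge3$. During the wait, the $m$ atoms inside follow a reversible chain with weights $\delta^H$, where

$$H=r\left(\tfrac12P-w-h\right)+2N. \tag{6}$$

Here $P$ is the number of atom–vacancy bonds, and $N$ is the summed distance of these atoms below the top row.

No row of the frame can be full, since $m<w$. If no column is full, then $P\ge2(w+h)$. If $j\ge1$ columns are full, then $H\ge j[h(h-1)-r]\ge2$. Hence $H=0$ in the $m+1$ rest states and $H\ge2$ in all others.

The probability of finding the chain in a given state is at most the ratio of its weight to the initial weight. The wait always ends at a rate between 1 and a constant. It therefore ends outside the rest states with probability $O(\delta^2)$.

Watched only in rest states, the chain is reversible for the uniform distribution, and $\alpha$ changes by $\pm1$ at rates of order $\delta/\epsilon\to\infty$. So $\alpha$ is asymptotically uniform on $\{0,\dots,m\}$ when the wait ends. Floor atoms end the wait at total rate $w$, in a column $u$ that is uniform and independent of $\alpha$. Wall atoms end it at rate $O(\delta)$, and atoms above the frame at rate $O(\delta^2)$.

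*Drift.* After a floor atom leaves, the hole spreads to both walls by regular transfers. The frame holds $m+w\le2w-1$ atoms. A plug needs two rows that each lack only one atom, so it would be the last of these atoms and could not be covered. Flattening then gives a rest state one row lower, with the same $w$ and $n$. We call this a *row move*.

A single exceptional transfer leaves a convex domain, or the plug just described, with at most one extra atom on the floor. The regular dynamics still returns to a rest state with the same $w$ and $n$, in the same columns.

The regular dynamics is a finite absorbing chain, so its number of hops has a geometric tail. A row move therefore takes a vanishing time and advances exactly one row with probability $1-O(\delta)$. It fails to restore $w$ and $n$ with probability

$$O(\delta^2+\epsilon/\delta)=o(\delta). \tag{7}$$

*Widening.* Each exposed wall atom hops into the domain at rate $\delta$. If it starts below the top two rows, it rises to the ceiling and leaves a notch in the wall. An atom from the top two rows either leaves a notch or walks back to its site.

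The atom under a notch has $q=2$ and can hop up, so the notch slides down to the bottom row. The result is a convex domain of width $w+1$, which flattens. Thus $w\to w+1$ at fixed $n$ occurs at the asymptotic rate

$$\delta\,(2h-\theta),\qquad 0\le\theta\le4, \tag{8}$$

where $\theta$ depends only on $w$ and $n$.

## III. Collisions with isolated vacancies

Let the domain occupy columns $1,\dots,w$, with its lowest row at height 0. A vacancy interacts with it only within lattice distance two. The domain overtakes the vacancy one row at a time. First contact therefore occurs during a row move that begins with the vacancy in one of three kinds of position, up to reflection. Only finitely many collisions occur in our limit, so the regular dynamics suffices to describe them.

*Head-on: $(x,-3)$ with $1\le x\le w$.* Once the hole in row $-1$ reaches column $x$, the atom at $(x,-2)$ has vacancies above and below it, and it rises. (It may pause in a hole of width one, but it is then the only atom that can hop up.) Rows $-2$ and $-3$ now have holes at $x$. The three nested holes spread to the walls and send $3w-1$ atoms to the ceiling. The width is unchanged.

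*Grazing: $(w+1,-2)$.* Once $(w,-1)$ is vacant, the atom at $(w,-2)$ can rise. Two floor rows are removed, sending $2w$ atoms to the ceiling. The vacancy now lies in the bottom row of the domain, and flattening gives width $w+1$.

*Distant: $(w+2,-1)$.* One row is removed. The atom at $(w+1,-1)$ then has vacancies on both sides, and hops left or right with equal probability. If it hops right, the bottom row has width $w+1$. If it hops left, it rises to the ceiling and the bottom row has width $w+2$. Flattening preserves this width.

It remains to find the change in area. While two or three floor rows are being removed, a plug can be covered, enclosing the vacancies above it. The row of the plug is then full and serves as the top of the domain. The enclosed vacancies lie in rows that are otherwise full, so regular hops can only move them down their own column.

Flattening encloses no further vacancies. If only one full row separates an enclosed vacancy from the domain, sideways transfers eventually uncover the plug and the vacancy is recovered. A vacancy is *left behind* only if two full rows form beneath it.

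In a head-on collision the frame holds $m+3w-1$ atoms. Leaving behind a single vacancy below the top row would take at least $4w-1$ atoms, which is too many. Leaving two takes $4w-2$ atoms, so it requires $m=w-1$.

In a grazing collision, enclosing two vacancies takes $3(w-1)+2$ atoms, and $m+2w$ are available. This again requires $m=w-1$. A distant collision supplies too few atoms to cover a plug.

Suppose that a head-on or grazing collision has $m=w-1$, and that a plug forms while the top row is still open. We call this a *failure* and stop following the process. Section IV shows that failures are rare.

In every other case, at most one vacancy is left behind. It then moves as an isolated vacancy, and is recovered as above if it comes within two rows before the domain pulls away. So $n$ increases by 1 or 0. In a head-on collision, a vacancy can be left behind only in the top row.

## IV. Efficiency of capture

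If a fixed fraction of head-on collisions left a vacancy behind, the growth rate would change. We show that the probability $\sigma$ of leaving one behind obeys

$$\sigma\le Cw^{-1/4}. \tag{9}$$

To cover a plug, several ceiling rows must end in the same column. The lemma below shows that a pile fed by steps moving toward its wall almost never becomes that steep.

Say that a floor row feeds the left pile *inward* if the atoms it sends there come from columns in decreasing order. Use the mirror definition for the right pile.

**Lemma.** *Let $k=2$ or $3$, let $\xi=10^{-4}$, and fix a column $z$. Follow the removal of the floor in a head-on collision while the top row is open, $a_1<z$, and no plug has formed. Consider the event that at some such moment:*

1. *$a_2=z-1$ and $a_k\ge(1-\xi)z$;*
2. *at most $k$ floor rows have fed the left pile, all of them inward.*

*This event has probability at most $Ce^{-z/C}$.*

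*Proof.* We may assume that $z$ is large. For $1\le a\le z$, define a concave, nonnegative function on $[0,z]$ by

$$\phi_a(y)=\frac ya\quad(y\le a),\qquad \phi_a(y)=\frac{z-y}{z-a}\quad(y>a).$$

For each atom that lands on the left pile, let $y$ and $Y$ be its initial and final columns, and let $a=a_k+1$ just before its transfer. By Eq. (5) and Jensen's inequality,

$$S=\sum\,[\phi_a(Y)-\phi_a(y)]$$

is a supermartingale. It has at most $3z$ terms, each bounded by 1. We show that the event forces $S\ge z/C$. Azuma's maximal inequality [10] then gives the lemma.

Every atom in rows 2 and below of the left pile landed on that pile. Each atom of row $k$ has $Y=a$, and so $\phi_a(Y)=1$. If $k=3$, each atom of row 2 has $Y\ge a$, and so $\phi_a(Y)\ge(z-Y)/z$. Hence

$$\sum\phi_a(Y)\ge(1-\xi)z+(k-2)\frac{z-1}2\ge\frac{kz}2-\xi z-1. \tag{10}$$

Now consider the atoms from one floor row. For these, $y$ decreases while $a$ does not, so the intervals between $y$ and $a$ intersect pairwise. The largest value $d$ of $\min(y,a)$ therefore lies in all of them, and $1\le d\le z-1$.

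The ratio $\phi_a(y)/\phi_d(y)$ equals $(z-d)/(z-a)$ or $d/a$. Thus

$$\phi_a(y)\le\left(1-\frac{|a-d|}z\right)\phi_d(y),\qquad \sum_{y=1}^{z-1}\phi_d(y)=\frac z2. \tag{11}$$

The atoms that form row $k$ have distinct values of $a$. Discard those with $|a-d|<z/24$, and those with $y$ within $z/24$ of $0$ or $z$. This removes at most $z/6+1$ atoms per floor row, and leaves at least $z/3$ in all. Each remaining atom has $\phi_d(y)\ge1/24$, and hence $\phi_d(y)-\phi_a(y)\ge1/576$. Therefore

$$\sum\phi_a(y)\le\frac{kz}2-\frac z{1728}.$$

With Eq. (10), this gives $S\ge(1/1728-\xi)z-1$. ∎

We now prove Eq. (9). Consider the moment just before the first plug forms, and suppose that the top row is still open. Rows 1 and 2 then lack only one column, $z$.

*The column $z$ is far from the walls.* Put $K=w^{1/4}$ and $D=w^{3/4}$. We show that $a_1\ge K$ before any plug forms, except with probability $O(w^{-1/4})$. Only the case $\alpha<K$ needs attention.

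Since $\alpha$ and $u$ are uniform and independent, the probability that $\alpha<K$ and $u>w-\beta-D$ is at most

$$\min\left(1,\frac{K+1}{m+1}\right)\frac{m+D+1}{w}=O(w^{-1/4}).$$

The event $u\le D$ also has probability $O(w^{-1/4})$.

In the remaining case, the first $D/4$ atoms come from columns within $D/4$ of $u$. They all land in the gap of the top row, and each joins the left pile with conditional probability at least $D/2w$. Their number therefore dominates a binomial variable of mean about $\sqrt w/8$, which exceeds $K$ except with exponentially small probability. The same argument applies on the right. We may thus assume that both $z$ and $w+1-z$ exceed $K$.

*The lemma applies.* Suppose that the right end of a floor hole sends an atom onto the left pile. That hole then stays within columns $1,\dots,a_1$, because an atom released from column $a_1+1$ rises straight into the top row and increases $a_1$. At our moment, the hole therefore lies entirely to the left of $z$. The mirror statement also holds. There are two cases.

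First, suppose that some nonempty hole lies entirely on one side of $z$, say the left. The holes are nested, so none lies entirely on the right. The right pile has then been fed only inward, and by at most two floor rows, yet its second row reaches $z+1$. The lemma with $k=2$, summed over $z$, bounds the probability by $Ce^{-K/C}$.

Otherwise, both piles have been fed only inward. Apply the lemma with $k=3$ and sum over $z$. Except with probability $Ce^{-K/C}$, both parts of row 3 end at least $\xi K-1$ columns from $z$. The plug then lodges in row 2, and covering it takes at least that many further transfers. It competes at equal rates with at most six floor corners, so it waits that long with probability at most $(6/7)^{\xi K-1}$. If it rises, it closes the top row and nothing is left behind.

This proves Eq. (9).

*Failures.* If $m=w-1$, the top row lacks one column $z$, which is uniformly distributed. Suppose $1<z<w$. A plug needs row 2 to be filled on both sides of $z$. Before the first hole can feed both sides, it releases the atom in column $z$, which closes the top row. So there is no failure.

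Suppose instead that $z=w$. Each of the first $\lfloor u/4\rfloor$ atoms starts at least $u/2$ columns beyond column $a_2+1$. By Eq. (5), it reaches the gap with conditional probability at least $u/2w$. The top row survives with probability at most $(1-u/2w)^{\lfloor u/4\rfloor}$, whose average over $u$ is $O(w^{-1/2})$. The case $z=1$ is symmetric, and each of the two has probability $1/w$. Hence, for head-on and grazing collisions with $m=w-1$,

$$\Pr(\text{failure})\le Cw^{-3/2}. \tag{12}$$

## V. Exponential growth

We first reduce the lattice gas to a Markov chain for $(w,n)$, and then show that this chain follows Eq. (2).

Stop the process at a failure, or when $w^2$ or $n$ first differs from the solution of Eq. (2) by a factor of two. The ratio $\rho=\bar X/\bar n$ obeys $\rho'=4\kappa+10\rho-\rho^2$, so it moves monotonically from $w_0/h_0$ to $\gamma$. The combination $\bar X+(\gamma-10)\bar n$ grows exactly as $e^{\gamma s}$. Until the stopping time, therefore,

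$$C^{-1}w_0^2e^{\gamma s}\le w^2,\ n\le Cw_0^2e^{\gamma s}. \tag{13}$$

The assumptions of Section II then hold if $w_*$ is large. Given $s_0$, only finitely many pairs $(w,n)$ can occur. Choose $L$ and $\Lambda$ so that the domain can neither wrap around the cylinder nor leave the cloud.

*The limiting chain.* As $T\to0$, the number of cloud vacancies stays bounded in probability. Their heights, in units of $1/c$, converge to a Poisson process with $L$ points per unit length.

While isolated, the vacancies perform independent random walks with downward speed $1-\delta^2$. Over times of order $1/c$ their fluctuations are of order $c^{-1/2}$. With probability tending to one, they never meet each other. The same is true of a vacancy left behind, since on this scale it takes the place of the one just struck.

The domain makes $O(1/c)$ row moves, and $\delta=O(c)$. By Eq. (7) and the bounds on the wait, all these moves restore $w$ and $n$ with probability tending to one. By the law of large numbers, the floor descends at speed $w$ and overtakes the cloud at speed $w-1$.

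Passing one vacancy takes a time of order one. With probability tending to one, no two passages overlap, and no sideways hop of an atom with $q=3$ occurs during a passage. The vacancy's column is uniform and independent of the domain's past, by the rotational symmetry of its walk. In the time $s$, each column is therefore struck at rate $w-1$.

Together with Eq. (8) and Section III, this shows that $(w,n)$ converges in law to the Markov chain with the following jumps, apart from failures.

| Event | Rate | Change in $w$ | Change in $n$ |
|---|---|---|---|
| Head-on collision | $w(w-1)$ | 0 | 1, except with probability at most $\sigma$ |
| Grazing collision | $2(w-1)$ | 1 | 0 or 1 |
| Distant collision | $2(w-1)$ | 1 or 2, equally likely | 1 |
| Loss of a wall column | $\kappa(2h-\theta)$ | 1 | 0 |

*Failures almost never occur.* Neither $w$ nor $n$ decreases, so each state with $m=w-1$ is occupied for a single spell. Each collision ends that spell with probability at least $1/2$. By Eq. (12), a spell ends in failure with probability at most $Cw^{-3/2}$.

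If $n$ increases by $g_w$ while the width equals $w$, there are at most $1+g_w/w$ such spells at that width. By Eq. (13), the partial sums of $g_w$ up to width $w$ are at most $Cw^2$. Summation by parts gives, along every path,

$$\sum_{w\ge w_0}\left(1+\frac{g_w}w\right)w^{-3/2}\le Cw_0^{-1/2}.$$

The total probability of failure is therefore at most $Cw_0^{-1/2}$.

*The growth law.* From the table, the mean rate of change of $w$ is $5(w-1)+\kappa(2h-\theta)$. Put $X=w^2$ and $V=(X,n)$, and use $wh=n+O(w)$ and Eq. (9). Then

$$dV=\mathsf MV\,ds+dR,\qquad \mathsf M=\begin{pmatrix}10&4\kappa\\1&0\end{pmatrix}, \tag{14}$$

where $R$ is a martingale plus a drift of size $O(X^{7/8})$.

The variable $X$ makes jumps of size $O(w)$ at rate $O(w)$, and $n$ makes unit jumps at rate $O(w^2)$. The variance of the martingale thus grows at rate $O(X^{3/2})$. As for multitype branching processes [11], we discount by the leading eigenvalue:

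$$\tilde R_s=w_0^{-2}\int_0^se^{-\gamma s'}\,dR_{s'} .$$

By Eq. (13), the drift part of $\tilde R$ has total variation at most $Cw_0^{-1/4}$, and its martingale part has variance at most $Cw_0^{-1}$. Both bounds are uniform in $s$. Doob's inequality gives $\sup_s|\tilde R_s|\le Cw_0^{-1/4}$, except with probability $Cw_0^{-1/2}$.

Subtracting the solution $\bar V$ of Eq. (2), we have

$$w_0^{-2}e^{-\gamma s}\,(V_s-\bar V_s)=\int_0^se^{(\mathsf M-\gamma)(s-s')}\,d\tilde R_{s'}. \tag{15}$$

The eigenvalues of $\mathsf M$ are $\gamma$ and $10-\gamma$. In its eigenbasis, the kernels in Eq. (15) are $1$ and $e^{-(2\gamma-10)(s-s')}$. Integration by parts bounds the right side by $C\sup|\tilde R|$.

With Eq. (13), this is the estimate (3) up to the stopping time. For large $w_0$, the same estimate prevents a deviation by a factor of two. Adding the probability of failure proves the theorem. ∎

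## VI. Conclusions

In the limit studied here, the exponential growth found by Wickham and Sethna follows from the hopping rates alone. Their sweeping law holds with coefficient one, $dn/dt=cw^2$. The missing piece was an equation for the width,

$$\frac{dw}{dt}=5cw+2e^{-\Delta}h .$$

The two terms are the two widening processes that they described. Collisions alone give $\Gamma=10c$ and a domain ten times as wide as it is tall. When the loss of wall columns dominates, a wider domain gains area faster and a taller domain widens faster. This feedback gives $\Gamma\simeq2\sqrt{c\,e^{-\Delta}}$. Growth is then much faster than a shape independent of $c$ would allow.

The theorem concerns one large domain in a finite cloud, with $T\to0$ taken first. It does not cover the simulations of Ref. [4] at $\Delta=1$ and $c=0.1$. Nor does it address competition among many large domains, power-law growth at lower fillings, or the low-field crossover.

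At fixed $c$ and $T$ the law must eventually change. Thermal roughening of the floor will slow the domain, as Ref. [4] explains. An opposite effect should appear when $cw$ becomes of order one. A falling floor then stops only before two consecutive rows that are free of vacancies, as in bootstrap percolation [12]. This suggests a speed $we^{2cw}$ and a stage of growth that is faster than exponential. We have not proved this, since it requires control of collisions with many vacancies at once.
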